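\documentclass[]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathAlphabet\mathbfcal{OMS}{cmsy}{b}{n}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\vdist}{\mathbfcal{D}}
\newcommand{\tail}{\mathcal{T}}
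\newcommand{\out}{\mathcal{O}}
\newcommand{\ex}[1]{\mathrm{ex}(#1)}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Outer Tail of a VMC]{A Zero-One Law for the Outer Tail\\ of a Virtual Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A virtual Markov chain (VMC) is a random word in the letters $1,2,\ldots$, of arbitrary countable order type, whose restriction to each finite set of letters is a Markov chain.
Jaffe proposed a characterization of the VMCs with trivial tail in terms of extreme points.
We show that it fails for the $\sigma$-algebra for which it was stated, and we correct it.
We then classify, with no further hypotheses, the VMCs for which every event unaffected by erasing finitely many letters has probability zero or one.
The proof rests on a decomposition theorem valid for all VMCs: conditionally on these events, the classical pieces of the word, indexed by a local time at infinity, form a point process with independent increments.
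For transient and for irreducible VMCs we turn the classification into a test on Green functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textit{virtual Markov chain (VMC)}, in the sense of Evans and Jaffe \cite{EJ}, is a family $\X=\{X_N\}_{N\ge0}$ of Markov chains in which $X_N$ takes values in $\{0,\ldots,N\}$ and is what remains of $X_{N+1}$ once the visits to $N+1$ are erased.
One can view $\X$ as a single random word whose positions may have any countable order type.
Examples include chains restarted after explosion, chains that come down from infinity, and the random walk reflected off of infinity of Gwynne and Sung \cite{GS}.
The law of $\X$ is given by a \textit{virtual initial distribution (VID)} $\bnu$ and a \textit{virtual transition matrix (VTM)} $\K$, and the VIDs compatible with $\K$ form a compact convex set $\vdist(\K)$.

Jaffe \cite{Jaffe} asked when the behavior of a VMC at arbitrarily high levels is deterministic.
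In the irreducible case, his main theorem asserts that the $\sigma$-algebra $\tail(\X):=\bigcap_N\sigma(X_N,X_{N+1},\ldots)$ is trivial exactly when
\begin{equation}\label{eqn:extreme}
\bnu\in\ex{\vdist(\K)}\qquad\text{and}\qquad\K(a,\cdot)\in\ex{\vdist(\K)}\text{ for all }a\ge1.
\end{equation}
This has to be corrected before it can be improved.
Since $X_N$ is a function of $X_{N+1}$, we always have $\tail(\X)=\sigma(\X)$, and the random walk on the infinite clique is a counterexample (Example~\ref{ex:clique}).
What \eqref{eqn:extreme} does characterize is the triviality of a smaller $\sigma$-algebra, which sees only the start of the word and the instant after each visit to a state (Proposition~\ref{prop:correction}).

To isolate what happens at high levels one must erase the low ones.
Write $Q_N\X$ for the word $\X$ with the letters $1,\ldots,N$ removed, and define the \textit{outer tail}
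\begin{equation*}
\out(\X):=\bigcap_{N\ge0}\sigma(Q_N\X).
\end{equation*}
Condition \eqref{eqn:extreme} is neither necessary nor sufficient for $\out(\X)$ to be trivial (Examples~\ref{ex:iid} and \ref{ex:two-cliques}).
Our main result lists all the VMCs for which it is trivial.

We need three notions.
A \textit{path} is a word indexed by an interval of $\Z$, possibly empty.
A \textit{serial word} is a concatenation, along a deterministic countable linear order, of independent random paths which use disjoint sets of letters and have trivial outer tails.
For a measure $n$ on paths, $\Poi(n)$ is the concatenation in time order of a Poisson process of paths with intensity $dt\otimes n$.
The following appears as Theorem~\ref{thm:ZOL}.

\begin{introthm}\label{thm:A}
A VMC has a trivial outer tail if and only if it has the law of a concatenation $UV$ of independent words, where $U$ is serial and either
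\begin{enumerate}
\item[(i)] $V=\Poi(n)$, where $n$ (possibly zero) gives measure $0$ or $\infty$ to every set of infinite paths that is invariant under finite modifications, or
\item[(ii)] $V=U_1U_2\cdots$ for i.i.d.\ serial words $U_1,U_2,\ldots$.
\end{enumerate}
\end{introthm}

The paths in Theorem~\ref{thm:A} are ordinary Markov chains with the substochastic matrix $q=\lim_NK_N$, and we reduce the conditions on them to potential theory.
For a single path they amount to an extremality condition at its beginning and a Liouville property at its end (Proposition~\ref{prop:path}).
For $n$ they amount to the vanishing of a limit of Green function sums (Proposition~\ref{prop:dispersed}).
For transient VMCs, and for irreducible VMCs started from a state, the product structure can also be read off from one matrix computed from $\K$ (Theorems~\ref{thm:transient} and \ref{thm:irreducible}).
As an application, every reversible irreducible continuation past infinity of a transient network walk has a trivial outer tail if and only if the network is Liouville (Corollary~\ref{cor:network}).

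The difficult half of Theorem~\ref{thm:A} is necessity, since a general VMC comes with neither a time parameter nor independent pieces.
We obtain both from a theorem of de Finetti type, which also identifies $\out(\X)$ when it is not trivial.
Call a maximal interval of $\X$ that is a path a \textit{block}.
The following combines Proposition~\ref{prop:clock} and Theorem~\ref{thm:decomp}.

\begin{introthm}\label{thm:B}
The blocks of any VMC can be given distinct times in $[0,\infty)$, in increasing order, by an additive clock that is unchanged when finitely many letters are erased.
Conditionally on $\out(\X)$, the timed blocks consist of a Poisson process together with independent blocks at countably many fixed times.
Their conditional mean measure generates $\out(\X)$ up to null sets.
\end{introthm}

When $\out(\X)$ is trivial, the mean measure is deterministic.
The Markov property then forces it to look the same after any two times at which a given letter can occur.
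Its eventual periods form a subgroup of $\R$, and the alternatives in Theorem~\ref{thm:A} come from the fact that such a subgroup is zero, cyclic, or dense.

Let us describe the closest earlier work.
The study of a chain through its restrictions to finite sets is developed in Freedman's book \cite{Freedman}, and our blocks are the approximate Markov chains of Hunt \cite{Hunt}.
Theorem~\ref{thm:B} is in the spirit of the excursion theory of It\^o \cite{Ito} and Maisonneuve \cite{Maisonneuve}, although it uses no compactification of the state space.
The clock is built from convex combinations of compensators, as in the proof of the Doob--Meyer theorem in \cite{BSV}, together with the domination argument of Lenglart \cite{Lenglart}.
The Poisson zero-one law that we use (Lemma~\ref{lem:poisson}) is a version of a known fact about Poisson suspensions \cite[Lemma~2.4]{JMRR}.

Collin \cite{Collin} recently studied a similar tail for random interlacements on networks.
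He proved that the Liouville property suffices for its triviality, and he gave a necessary and sufficient quantitative criterion.
Proposition~\ref{prop:dispersed} is a counterpart of that criterion which allows non-reversible chains and paths with endpoints.
In his setting the Poisson structure is given, whereas our main task is to derive it.
Yu \cite{Yu} showed that the reflected walk of \cite{GS} is equivalent to random interlacements exactly when all harmonic functions of finite energy are constant.

Section~\ref{sec:background} fixes notation and corrects the theorem of \cite{Jaffe}.
Section~\ref{sec:blocks} treats single blocks, Section~\ref{sec:decomp} proves the decomposition theorem, and Section~\ref{sec:ZOL} proves the zero-one law and its consequences.

\section{Background}\label{sec:background}

A \textit{letter} is a positive integer, and $[N]:=\{1,\ldots,N\}$.
We compare $\sigma$-algebras up to null sets.
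This commutes with decreasing countable intersections, as one sees by taking a $\limsup$ of representatives.

\subsection{Virtual Markov Chains}

A \textit{word} $w$ is a countable linearly ordered set of \textit{positions} $p$, each carrying a letter $w(p)$, such that every position is preceded by only finitely many occurrences of any given letter.
Isomorphic words are identified, and $\emptyset$ is the empty word.
We write $w_{<p}$, $w_{\ge p}$, $w_{[p,r)}$, and so on, for subwords.
A word has \textit{finite multiplicities} if each letter occurs in it finitely often.

The restriction of a word to $[N]$ is a finite or infinite sequence, which we pad with the cemetery state $0$ if it is finite.
These sequences are consistent under erasure.
Conversely, a consistent family of sequences defines a word: its positions are the pairs $(a,k)$ such that $a$ occurs at least $k$ times, ordered as they are in any sequence that contains them.
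Thus words are the same as the virtual paths of \cite{EJ}, and they form a standard Borel space.
We call $(a,k)$ the \textit{name} of a position.
There are countably many names, which makes all the operations below measurable.

A VMC is a random word $\X$ whose restrictions $X_N$ are time-homogeneous Markov chains.
Its law is represented by a compatible pair $(\bnu,\K)=(\{\nu_N\},\{K_N\})$ of initial distributions and transition matrices, and each compatible pair represents a VMC \cite{EJ}.
Write $\P_a$ for the law of the VMC with VTM $\K$ whose first letter is $a$.
The row $\K(a,\cdot)\in\vdist(\K)$ is the VID of what follows that first letter, and $\boldsymbol{0}\in\ex{\vdist(\K)}$ is the VID of the empty word.
The \textit{alphabet} of a random word, or of a measure on words, is the set of letters that occur with positive measure.
We call $\K$ \textit{irreducible} if each $K_N$ restricts to an irreducible stochastic matrix on $[N]$.

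The strong Markov property of $X_N$, for all large $N$, gives the following.
\begin{itemize}
\item[(M)] Conditionally on the presence of the position $p=(a,k)$, the word $\X_{\ge p}$ has law $\P_a$ and is independent of $\X_{<p}$.
\end{itemize}

\subsection{Tail $\sigma$-Algebras}

The \textit{staircase} of $\X$ is the sequence $S_N:=X_N(0)$.
Read downwards in $N$, it is a Markov chain whose transitions depend only on $\K$, and $\vdist(\K)$ is the set of its entrance laws.
It is therefore a case of a classical theorem \cite{Dynkin}, recorded as \cite[Corollary~3.6]{Jaffe}, that
\begin{equation}\label{eqn:dynkin}
\bigcap_N\sigma(S_N,S_{N+1},\ldots)\text{ is trivial}\quad\Longleftrightarrow\quad\bnu\in\ex{\vdist(\K)}.
\end{equation}
Let $\tail_{\mathrm{st}}(\X)$ be generated by the tails of the staircases of $\X$ and of all the words $\X_{>p}$, where $\X_{>p}:=\emptyset$ if $p$ is absent.
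These are the staircases studied in \cite{Jaffe}.

\begin{proposition}\label{prop:correction}
Let $\X$ be a VMC with alphabet $C$.
\begin{enumerate}
\item[(a)] We have $\tail(\X)=\sigma(\X)$. It is trivial if and only if all the measures $\nu_N$ and $K_N(a,\cdot)$, for $a\in C\cap[N]$, are point masses.
\item[(b)] $\tail_{\mathrm{st}}(\X)$ is trivial if and only if $\bnu$ is extreme and, for each $a\in C$ with $\K(a,\cdot)\ne\boldsymbol{0}$, the row $\K(a,\cdot)$ is extreme and the number of visits to $a$ is almost surely constant.
If $\K$ is irreducible and $\X$ is almost surely non-empty, this is condition \eqref{eqn:extreme}.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $X_N$ determines $X_0,\ldots,X_{N-1}$.
For (b), a $\sigma$-algebra generated by trivial ones is trivial, so we may treat each staircase separately.
By (M), the word $\X_{>(a,k)}$ has VID $\theta\K(a,\cdot)+(1-\theta)\boldsymbol{0}$, where $\theta$ is the probability that $(a,k)$ is present.
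This is extreme exactly when $\theta=0$, or $\K(a,\cdot)=\boldsymbol{0}$, or $\theta=1$ and $\K(a,\cdot)$ is extreme.
Now apply \eqref{eqn:dynkin}.
\end{proof}

\begin{example}\label{ex:clique}
Let the letters occur at the times of independent Poisson processes of rate one, and read them in order.
Then $X_N$ is i.i.d.\ uniform on $[N]$, so this is the walk on the infinite clique.
Every row of $\K$ equals $\bnu$.
Given $S_N,S_{N+1},\ldots$ with $S_N>M$, the chain $X_M$ has its unconditional law.
Since $S_N\to\infty$, the staircase has a trivial tail, and \eqref{eqn:extreme} holds.
But $\{X_2(0)=1\}\in\tail(\X)$ has probability $1/2$, contrary to \cite[Theorems~5.3 and~5.4]{Jaffe}.

The step that fails is the independence of the staircases \cite[Proposition~4.4]{Jaffe}.
Indeed, the event $\{S_3=3,S_2=1\}$ is disjoint from the event that the first $3$ in $X_3$ is followed by a $2$, and both have positive probability.
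\end{example}

Recall that $Q_N$ erases the letters of $[N]$, and set $\out_N:=\sigma(Q_N\X)$.
A measurable set $E$ of words is an \textit{outer set} if $Q_N^{-1}E=E$ for all $N$.
Membership in an outer set is unaffected by deleting finitely many positions.
The events of $\out(\X)=\bigcap_N\out_N$ are exactly the events $\{\X\in E\}$ with $E$ outer: if an event equals $\{Q_N\X\in E_N\}$ for every $N$, take $E=\limsup_NQ_N^{-1}E_N$.
The outer tail of any other random word is defined in the same way.

\subsection{Point Processes}

A \textit{path} is a word with finitely many positions between any two positions.
Let $W$ be the set of non-empty paths, and $W_a$ the set of those containing $a$.
We consider point processes $\Pi$ on $[0,\infty)\times W$ that have at most one point at each time and are finite on each set $[0,t]\times W_a$.

Call $\Pi$ \textit{extended Poisson} if its restrictions to disjoint Borel sets of times are independent.
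The \textit{fixed times}, at which there is a point with positive probability, are countable.
A marked point process with independent increments and no fixed times is Poisson \cite[Theorem~12.10]{Kallenberg}.
Hence an extended Poisson process consists of independent, possibly empty, paths at the fixed times and an independent Poisson process at the other times.
Its mean measure $\Lambda$ is finite on $[0,t]\times W_a$, because an almost surely finite sum of independent Bernoulli and Poisson variables has finite mean.
The fixed times are those with $\Lambda(\{t\}\times W)>0$, and the law of $\Pi$ is a measurable function of $\Lambda$.

A measure $n$ on $W$ is \textit{admissible} if $n(W_a)<\infty$ for all $a$ and $n$-almost every path has finite multiplicities.
Then the concatenation $\Poi(n)$ of a Poisson process with intensity $dt\otimes n$ is a word.
An admissible $n$ is \textit{dispersed} if $n(E)\in\{0,\infty\}$ for every outer set $E$ with $\emptyset\notin E$.
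Note that such an $E$ contains no finite path.

\begin{lemma}\label{lem:poisson}
If $n$ is dispersed, then $\Poi(n)$ has a trivial outer tail.
\end{lemma}

\begin{proof}
Let $\mathrm{pr}_N$ be the orthogonal projection of $L^2(n)$ onto the functions $\phi\circ Q_N$ with $\phi(\emptyset)=0$.
These subspaces decrease.
A function that equals $\phi_N\circ Q_N$ almost everywhere for each $N$ has the version $\phi=\limsup_N\phi_N\circ Q_N$.
Each set $\{|\phi|>\varepsilon\}$ is outer, omits $\emptyset$, and has finite measure, so it is null.
Thus $\mathrm{pr}_N\to0$ strongly.

Let $\eta$ be the Poisson process.
Obtain $\eta_N$ from it by applying $Q_N$ to each path and discarding the empty results.
For $f$ with values in $[-1,0]$ and support of finite intensity, set $Y_f:=e^{-\int f}\prod_{x\in\eta}(1+f(x))$.
This has mean $1$ and variance $e^{\|f\|_2^2}-1$.
Given $\eta_N$, its points are lifted independently according to the disintegration of $n$ over $Q_N$, and the discarded points form an independent Poisson process.
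Hence $\E[Y_f\mid\eta_N]=Y_{f_N}$, where $f_N(t,\cdot)=\mathrm{pr}_Nf(t,\cdot)$, and this tends to $1$ in $L^2$.
The $Y_f$ span a dense subspace of $L^2(\sigma(\eta))$, so $\bigcap_N\sigma(\eta_N)$ is trivial.
Finally, $Q_N\Poi(n)$ is a function of $\eta_N$.
\end{proof}

The clique of Example~\ref{ex:clique} is $\Poi(n)$ for the counting measure $n$ on one-letter paths, so its outer tail is trivial.

\section{Blocks}\label{sec:blocks}

In this section we study the pieces into which a VMC will be decomposed.
Two positions lie in the same \textit{block} if there are finitely many positions between them.
Each block is a path.

For a VTM $\K$, the decreasing limit $q(a,b):=\lim_NK_N(a,b)$ is the $\P_a$-probability that the first position has an immediate successor with letter $b$.
Let $\Q_a$ be the law of the Markov chain from $a$ with the substochastic matrix $q$, regarded as a path that ends if the chain is killed.
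By (M), this is the law of the first block under $\P_a$.
Let $q_N(a,b)$ be the $\Q_a$-probability that the next letter from $[N]$ is $b$.
With the missing mass sent to $0$, these matrices form a VTM $\boldsymbol{q}$.
A function $h$ is \textit{harmonic} if $qh=h$.

\begin{definition}
A measure $\mu$ on paths is \textit{$q$-Markov} if $\mu(W_a)<\infty$ for all $a$ and (M) holds for $\mu$ with $\Q_a$ in place of $\P_a$.
\end{definition}

A random path with a $q$-Markov law is a VMC with VTM $\boldsymbol{q}$.
Call a path \textit{left-infinite} if it is non-empty and has no first position.

\begin{proposition}\label{prop:path}
A $q$-Markov random path $\gamma$ with alphabet $C$ has a trivial outer tail if and only if both of the following hold.
\begin{enumerate}
\item[(a)] Either $\gamma$ is almost surely not left-infinite, or its VID lies in $\ex{\vdist(\boldsymbol{q})}$.
\item[(b)] Either the $q$-chain from each $a\in C$ almost surely visits only finitely many letters, or else $\gamma$ is almost surely non-empty, $q$ is stochastic on $C$, and all bounded harmonic functions on $C$ are constant.
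\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the outer tail is trivial.
Being left-infinite is an outer event.
If it has probability one, then for each $M$ the staircases of $\gamma$ and $Q_M\gamma$ eventually agree.
The staircase of $\gamma$ then has a trivial tail, and \eqref{eqn:dynkin} gives (a).

The event that some position is followed by infinitely many distinct letters is also outer.
If it is null, the first alternative of (b) holds.
Otherwise $\gamma$ is non-empty and $q$ is stochastic on $C$.
A bounded harmonic $h$ then converges along $\gamma$, and the limit is measurable for the outer tail, hence a constant $c$.
By the Markov property and bounded martingale convergence, $h=c$ on $C$.

Conversely, assume (a) and (b), and let $E$ be an outer set.
For a word $u$ with finite multiplicities, the set $\{w:uw\in E\}$ is outer.
We claim that its $\Q_a$-probability is a number $\chi(u)\in\{0,1\}$ that does not depend on $a\in C$.
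Under the first alternative of (b), it is $\one_E(u)$.
Under the second it is harmonic in $a$, hence constant, hence $0$ or $1$ by L\'evy's zero-one law.

We have $\chi(u)=\chi(\emptyset)$ for finite $u$.
So if $\gamma$ is almost surely not left-infinite, then $\one_E(\gamma)=\chi(\emptyset)$ almost surely.
This includes the event $\{\gamma=\emptyset\}$, which can have positive probability only under the first alternative of (b).

Suppose instead that the VID is extreme.
Let $\F_N$ be generated by $\gamma$ up to and including its first letter from $[N]$, or by all of $\gamma$ if there is no such letter.
By the claim, $\{\gamma\in E\}\in\F_N$ for every $N$.
Let $F$ be an event depending on the restriction of $\gamma$ to $[M]$.
For $N\ge M$, the variable $\P(F\mid\F_N)$ is a function of $S_N$, and $S_N,S_{N+1},\ldots$ are $\F_N$-measurable.
Hence, by \eqref{eqn:dynkin},
\begin{equation*}
\P(F\mid\F_N)=\P(F\mid S_N,S_{N+1},\ldots)\to\P(F).
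\end{equation*}
So $\{\gamma\in E\}$ is independent of every such $F$, and therefore of itself.
\end{proof}

Now let $n$ be admissible and $q$-Markov.
Adjoin two symbols $*$ and $\dagger$, and set
\begin{equation*}
q(*,a):=n(\text{the first letter exists and is }a),\qquad q(a,\dagger):=1-\sum_{b\ge1}q(a,b),
\end{equation*}
with all other new entries zero.
Put $G:=\sum_{k\ge0}q^k$, which is finite on the alphabet of $n$ together with $*$ and $\dagger$.

Given an infinite path with finite multiplicities that meets $[N]$, prefix it with $*$ if it has a first position, and append $\dagger$ if it has a last one.
Its \textit{core} is the finite segment from the first to the last symbol in $[N]\cup\{*,\dagger\}$.
Let $n_N(x,y)$ be the measure of the set of such paths whose core begins with $x$ and ends with $y$.
For random interlacements this is the hinge measure of \cite{Collin}.

\begin{proposition}\label{prop:dispersed}
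An admissible $q$-Markov measure $n$ is dispersed if and only if, for every $b$ in its alphabet,
\begin{equation}\label{eqn:green}
\lim_{N\to\infty}\ \sum_{x,y\,:\,n_N(x,y)>0}n_N(x,y)\left(\frac{G(x,b)G(b,y)}{G(x,y)}\right)^2=0.
\end{equation}
\end{proposition}

\begin{proof}
Restrict $n$ to the set $W^\infty$ of infinite paths with finite multiplicities.
Let $\mathcal{W}_N$ be generated by the record of the two end symbols of the core and of the parts before and after the core.
If a path misses $[N]$, record all of it.
These $\sigma$-algebras decrease, and $n$ is $\sigma$-finite on each of them.

The trace on $W^\infty$ of an outer set lies in every $\mathcal{W}_N$.
Conversely, for $w\in W^\infty$ the paths $w$ and $Q_Mw$ have the same record for all large $N$.
So each $E\in\bigcap_N\mathcal{W}_N$ is the trace of the outer set $\limsup_MQ_M^{-1}E$, which omits $\emptyset$.
Hence $n$ is dispersed if and only if the space $\mathcal{H}:=\bigcap_NL^2(\mathcal{W}_N,n)$ is zero.

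Let $\#_b$ count the occurrences of $b$.
It is geometrically distributed on $W_b$, so it lies in $L^2(n)$.
The space $\mathcal{H}$ is zero if and only if it is orthogonal to every $\#_b$.
Indeed, a non-zero $\mathcal{H}$ contains the indicator of a set of positive measure, and the sets $W_b$ cover $W$.

By the Markov property, given $\mathcal{W}_N$, a core from $x$ to $y$ has probability proportional to the product of the entries of $q$ along it.
For $N\ge b$, the conditional mean of $\#_b$ is therefore $G(x,b)G(b,y)/G(x,y)$, and it is zero on paths that miss $[N]$.
So the sum in \eqref{eqn:green} is the squared norm of the projection of $\#_b$ onto $L^2(\mathcal{W}_N,n)$.
This converges to the squared norm of its projection onto $\mathcal{H}$.
\end{proof}

\begin{example}\label{ex:iid}
A classical irreducible recurrent chain satisfies (a) and (b) of Proposition~\ref{prop:path}, so its outer tail is trivial.
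For the i.i.d.\ sequence with $q(a,b)=2^{-b}$, each row of $\K$ is a proper mixture of the VIDs of the laws $\P_b$.
Thus \eqref{eqn:extreme} is not necessary for the triviality of $\out(\X)$.
\end{example}

\section{Decomposition Theorem}\label{sec:decomp}

Throughout this section, $\X$ is an arbitrary VMC.
We first build a clock that runs only between blocks and can be read from the high letters alone.
For a function $g\ge0$ on the letters, write $\langle g,w\rangle:=\sum_pg(w(p))$.

We use the following form of the Koml\'os lemma \cite[Lemma~A1.1]{DS}.
For any non-negative random variables $Y_1,Y_2,\ldots$, there are finite convex combinations $Y_j'$ of $Y_j,Y_{j+1},\ldots$ that converge almost surely in $[0,\infty]$.
The same weights can be made to serve countably many sequences at once, by applying the lemma on the product of the probability space with a countable one.

\begin{proposition}\label{prop:clock}
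There are deterministic finitely supported functions $g_j\ge0$, with $g_j=0$ on $[j]$, such that almost surely
\begin{equation*}
A(p):=\lim_{j\to\infty}\langle g_j,\X_{<p}\rangle
\end{equation*}
exists and is finite at every position $p$, and $A(p)<A(r)$ whenever $p<r$ lie in different blocks.
\end{proposition}

\begin{proof}
Quantities indexed by an absent position are taken to be zero.

\textit{Step 1: windows.}
If infinitely many positions lie between two given positions, then arbitrarily large letters do.
Enumerate the pairs of names.
Choose a finite set $F_i$ of letters greater than $i$ such that, with probability at least $1-2^{-i}$, each of the first $i$ pairs that encloses infinitely many positions encloses a letter of $F_i$.
By the Borel--Cantelli lemma, almost surely every infinite open interval between two positions contains a letter of $F_i$ for all large $i$.

\textit{Step 2: a limit of compensators.}
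Fix a letter $b$ and take $i\ge b$.
Call a position \textit{$i$-marked} if its letter is in $F_i$ and the next letter from $F_i\cup\{b\}$ exists and is $b$.
Let $f_i(a)$ be the $\P_a$-probability that the first position is $i$-marked, so that $f_i$ is supported on $F_i$.
Suppose that $R$ is a random set of positions for which the membership of $r$ is determined by $\X_{\le r}$.
Summing (M) over all names gives
\begin{equation}\label{eqn:compensator}
\E\,\#\{r\in R:r\text{ is $i$-marked}\}=\E\sum_{r\in R}f_i(\X(r)).
\end{equation}

Let $R_k$ consist of the positions preceded by fewer than $k$ occurrences of $b$.
Distinct $i$-marked positions have distinct next occurrences of $b$, so $R_k$ contains at most $k$ of them.
Choose convex combinations $f^b_j=\sum_{i\ge j}\alpha_{ji}f_i$, for $j\ge b$, such that $\langle f_j^b,\X_{<p}\rangle$ converges almost surely to a limit $A_b(p)$ for each name $p$.
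By \eqref{eqn:compensator} and Fatou's lemma, $\E[A_b(p);\,p\in R_k]\le k$.
Every position lies in some $R_k$, so $A_b$ is finite.
It is non-decreasing along the word.

\textit{Step 3: strict increase.}
Fix a name $p$.
Let $J$ be the set of positions $r>p$ such that $b$ does not occur in $(p,r]$, and let $\tau$ be the first occurrence of $b$ after $p$.
Let $D$ be the event that $p$ and $\tau$ exist, $J$ is infinite, and $A_b(\tau)=A_b(p)$.
For $\varepsilon>0$, put
\begin{equation*}
J_j:=\{r\in J:\langle f^b_j,\X_{(p,r]}\rangle\le\varepsilon\}.
\end{equation*}
This is an initial segment of $J$ over which $f_j^b$ sums to at most $\varepsilon$.
So \eqref{eqn:compensator} yields
\begin{equation*}
\E\sum_{i\ge j}\alpha_{ji}\,\#\{r\in J_j:r\text{ is $i$-marked}\}\le\varepsilon.
\end{equation*}
On $D$ we have $J_j=J$ for all large $j$.
Also, by Step 1, $J$ contains a letter of $F_i$ for all large $i$, and the last such letter in $J$ is $i$-marked.
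Fatou's lemma gives $\P(D)\le\varepsilon$, and hence $\P(D)=0$.

Now let $p<r$ lie in different blocks, with $\X(r)=b$.
The finitely many occurrences of $b$ between them cut $(p,r)$ into intervals, at least one of which is infinite.
Applying the above at the left endpoint of that interval gives $A_b(p)<A_b(r)$.

\textit{Step 4: summing over $b$.}
Enumerate the names, and choose $c_b>0$ so small that $\P(c_bA_b(p)>2^{-b})\le2^{-b}$ for each of the first $b$ names.
Then $A:=\sum_bc_bA_b$ is almost surely finite, and it separates blocks by Step 3.
Set $g_j:=\sum_{b\le j}c_bf^b_{i_j}$.
Here $i_j\ge j$ is chosen so large that, with probability at least $1-2^{-j}$, the variable $\langle g_j,\X_{<p}\rangle$ is within $2^{-j}$ of $\sum_{b\le j}c_bA_b(p)$ for the first $j$ names.
The Borel--Cantelli lemma finishes the proof.
\end{proof}

Fix such a sequence, and set $\ell(w):=\limsup_j\langle g_j,w\rangle$.
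Then $\ell(Q_Nw)=\ell(w)$, and $\ell$ is monotone under inclusion of subwords.
Almost surely, for all $N$ and all $p\le r$,
\begin{equation}\label{eqn:clock}
A(p)=\ell(Q_N(\X_{<p})),\qquad A(r)-A(p)=\ell(\X_{[p,r)}).
\end{equation}
In particular $A$ is constant on blocks, so its level sets are exactly the blocks.
Define the \textit{block process}
\begin{equation*}
\Pi:=\sum_{B\text{ a block}}\delta_{(A(B),B)},
\end{equation*}
from which $\X$ is recovered by concatenation.

The process $\Pi$ is finite on $[0,t]\times W_a$.
This is clear if $a$ is transient.
If $a$ is recurrent, then, given that it occurs, the increments of $A$ between its successive occurrences are i.i.d., by (M) and \eqref{eqn:clock}.
Either they all vanish, and only one block contains $a$, or their sum diverges.

Let $Q_N\Pi$ be obtained by applying $Q_N$ to each block and discarding the empty results.
By \eqref{eqn:clock},
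\begin{equation}\label{eqn:measurable}
Q_N\Pi\text{ is $\out_N$-measurable.}
\end{equation}

\begin{lemma}\label{lem:splitting}
For all $N$ and $t\ge0$, the restrictions of $\Pi$ to the times $[0,t]$ and $(t,\infty)$ are conditionally independent given $\out_N$.
\end{lemma}

\begin{proof}
Let $p=(a,k)$ with $a>N$.
The event that $p$ is present lies in $\out_N$.
On this event, $\out_N$ is generated by $Q_N(\X_{<p})$ and $Q_N(\X_{\ge p})$.
Two independent variables remain independent when each is conditioned on a function of itself.
So (M) shows that, for almost every $v$, the regular conditional law given $Q_N\X=v$ makes $\X_{<p}$ and $\X_{>p}$ independent for every position $p$ of $v$.
We work under such a law.

Let $L$ be the set of positions $p$ of $v$ with $\ell(v_{<p})\le t$, and let $R$ be the set of its other positions.
Both are deterministic.
Write $\X=\X^-\X^0\X^+$, where $\X^-$ consists of the positions at or before some element of $L$, and $\X^+$ of those at or after some element of $R$.

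We claim that these three words are independent.
If $L$ is non-empty, take a non-decreasing cofinal sequence $p_k$ in $L$.
The $\sigma$-algebras $\sigma(\X_{\le p_k})$ increase to $\sigma(\X^-)$.
Each is independent of $(\X^0,\X^+)$, which is a function of $\X_{>p_k}$.
So $\X^-$ is independent of $(\X^0,\X^+)$.
If $R$ is non-empty, take a non-increasing coinitial sequence $r_k$ in $R$.
Only finitely many letters from $[M]$ precede $r_1$, so $\X^+$ and $\X_{\ge r_k}$ have the same restriction to $[M]$ for large $k$.
Thus $\sigma(\X_{\ge r_k})$ increases to $\sigma(\X^+)$, and in the same way $\X^+$ is independent of $(\X^-,\X^0)$.
This proves the claim.

By \eqref{eqn:clock}, the clock at a position is the value of $\ell$ on the initial segment of $v$ that precedes it.
Hence each of the three words determines the clock at its own positions.
The clock is at most $t$ on $\X^-$ and greater than $t$ on $\X^+$, and on $\X^0$ it equals the deterministic number $\ell(v|_L)$.
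So the two restrictions of $\Pi$ are functions of $(\X^-,\X^0)$ and $\X^+$ if $\ell(v|_L)\le t$, and of $\X^-$ and $(\X^0,\X^+)$ otherwise.
\end{proof}

\begin{theorem}\label{thm:decomp}
Almost surely, the conditional law of $\Pi$ given $\out(\X)$ is that of an extended Poisson process.
Its mean measure $\Lambda=\E[\Pi\mid\out(\X)]$ satisfies $\sigma(\Lambda)=\out(\X)$.
\end{theorem}

\begin{proof}
Let $Y$ and $Y'$ be bounded functions of the two restrictions in Lemma~\ref{lem:splitting}.
The identity $\E[YY'\mid\out_N]=\E[Y\mid\out_N]\,\E[Y'\mid\out_N]$ passes to $\out(\X)$ by backward martingale convergence.
Hence almost every conditional law makes the restrictions to $[0,t]$ and $(t,\infty)$ independent for all rational $t$.

Under such a law, consider the Borel sets $B$ of times for which the restrictions to $B$ and to its complement are independent.
They form a monotone class that contains the algebra generated by these intervals, so they are all the Borel sets.
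This proves the first claim.

The conditional law of $\Pi$, and hence that of $\X$, is thus a measurable function of $\Lambda$.
So for $F\in\out(\X)$, the variable $\one_F=\P(F\mid\out(\X))$ is $\sigma(\Lambda)$-measurable.
The reverse inclusion holds by definition.
\end{proof}

\begin{example}\label{ex:two-cliques}
Let $\zeta_t\in\{0,1\}$ start at a fixed value and flip at rate one.
Given $\zeta$, let the letters $a$ occur at the times of independent Poisson processes of rates $\one\{\zeta_t\equiv a\bmod2\}$.
Each letter reveals the current value of $\zeta$, so the resulting word is an irreducible VMC.
Its staircase tends to infinity and eventually has the parity of $\zeta_0$.
The argument of Example~\ref{ex:clique} then shows that $\bnu$ and all the rows of $\K$ are extreme.

With $g_j=j^{-1}\one_{(j,3j]}$, the law of large numbers shows that $A$ is the original time.
Hence $\zeta$ is $\out(\X)$-measurable, $\Lambda(dt\times\{a\})=\one\{\zeta_t\equiv a\}\,dt$, and $\out(\X)=\sigma(\zeta)$.
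Thus \eqref{eqn:extreme} is not sufficient for the triviality of $\out(\X)$.
\end{example}

\section{The Zero-One Law}\label{sec:ZOL}

If $\out(\X)$ is trivial, then $\Pi$ is itself extended Poisson, with a deterministic mean measure $\Lambda$.
We now determine which measures $\Lambda$ the Markov property allows.

For $s\ge0$, let $\Pi^s$ and $\Lambda^s$ be the restrictions of $\Pi$ and $\Lambda$ to the times $(s,\infty)$, shifted back by $s$.
Write $s\sim s'$ if $\Lambda^s=\Lambda^{s'}$, and put $\lambda_a:=\Lambda(\,\cdot\times W_a)$.

\begin{lemma}\label{lem:rigidity}
Suppose that $\out(\X)$ is trivial.
Then each $\lambda_a$ is concentrated on a single class of $\sim$.
Moreover, $\Lambda(B\times\cdot\,)$ is $q$-Markov for each bounded Borel set $B$.
\end{lemma}

\begin{proof}
Let $p=(a,k)$ and $T:=A(p)$, with $T=\infty$ if $p$ is absent.
By \eqref{eqn:clock}, on $\{T<\infty\}$ the time $T$ is a function of $\X_{<p}$, and $\Pi^T$ is a fixed function of $\X_{\ge p}$.
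So (M) gives $\E[\Pi^T\mid T]=M_a$ on this event, for a measure $M_a$ depending only on $a$.

On the other hand, $T$ is a stopping time for the natural filtration of $\Pi$.
Let $T_j$ be the least multiple of $2^{-j}$ greater than $T$.
For $f\ge0$, independence of the increments gives, on $\{T<\infty\}$,
\begin{equation*}
\E\Big[\int_{u>T_j}f(u-T,w)\,\Pi(du,dw)\ \Big|\ T\Big]=\int_{u>T_j}f(u-T,w)\,\Lambda(du,dw).
\end{equation*}
By monotone convergence, $\E[\Pi^T\mid T]=\Lambda^T$.
Thus $\Lambda^T=M_a$ almost surely on $\{T<\infty\}$.
The first claim follows, because $\lambda_a$ is dominated by the sum over $k$ of the laws of these times.

For the second claim, let $r$ be a name with letter $a$.
The word $\X_{<r}$ determines whether $A(r)\in B$, whether $r$ is the $k$th occurrence of $a$ in its block, and the part of that block before $r$.
By (M), the rest of the block has law $\Q_a$ and is independent of $\X_{<r}$.
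Now sum over $r$.
\end{proof}

Recall that a serial word is a concatenation, along a deterministic countable linear order, of independent random paths with pairwise disjoint alphabets and trivial outer tails.
We call these paths its \textit{constituents}, and we use the same term for the paths that make up $\Poi(n)$.

\begin{theorem}\label{thm:ZOL}
A VMC $\X$ has a trivial outer tail if and only if it has the law of $UV$, where $U$ and $V$ are independent, $U$ is serial, and either
\begin{enumerate}
\item[(i)] $V=\Poi(n)$ for a dispersed measure $n$, possibly zero, or
\item[(ii)] $V=U_1U_2\cdots$ for i.i.d.\ serial words $U_1,U_2,\ldots$.
\end{enumerate}
In that case the representation can be chosen with the following properties.
The non-empty constituents are the blocks.
The measure $n$ and the constituents of the serial words are $q$-Markov, so Propositions~\ref{prop:path} and \ref{prop:dispersed} apply to them.
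A letter in the alphabets of both $U$ and $V$ belongs to the last constituent of $U$, and in case (ii) also to the last constituent of $U_1$.
\end{theorem}

\begin{proof}
Suppose that $\X$ has such a representation.
By Lemma~\ref{lem:poisson}, it is a concatenation in a deterministic order of countably many independent words $\xi_i$ with trivial outer tails.
Then $\out_N\subseteq\mathcal{G}_N:=\bigvee_i\sigma(Q_N\xi_i)$.
For finitely many bounded functions $\phi_i$,
\begin{equation*}
\E\Big[\prod_i\phi_i(\xi_i)\ \Big|\ \mathcal{G}_N\Big]=\prod_i\E[\phi_i(\xi_i)\mid Q_N\xi_i]\to\prod_i\E\,\phi_i(\xi_i).
\end{equation*}
Such products span a dense subspace of $L^2$, so $\bigcap_N\mathcal{G}_N$ is trivial.

Conversely, suppose that $\out(\X)$ is trivial, so that $\Pi$ is extended Poisson.
By \eqref{eqn:measurable}, the path at each fixed time has a trivial outer tail.

Observe that $s\sim s'$ implies $s+u\sim s'+u$ for all $u\ge0$.
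In particular, it implies that $s'-s$ lies in the group
\begin{equation*}
H:=\{h\in\R:u\sim u+h\text{ for all large }u\}.
\end{equation*}
Let $s_0\in[0,\infty]$ be the infimum of the times whose class is not a singleton, and let $U$ be the concatenation of the blocks with times at most $s_0$.
Each class contains at most one such time, so by Lemma~\ref{lem:rigidity} each $\lambda_a$ restricts there to at most a single atom.
Hence this part of $\Pi$ has no Poisson component, and its paths have disjoint alphabets.
That is, $U$ is serial.
It is independent of the remaining word $V$.
If $H=\{0\}$, then $s_0=\infty$ and (i) holds with $n=0$.

Assume now that $H\ne\{0\}$, so that $s_0<\infty$.
If a class contains $s'$ and $s'+d$ with $d>0$, then $s\sim s+d$ for every $s\ge s'$.
So each $s>s_0$ satisfies $s\sim s+d$ for some $d>0$.
For positive $h\in H$ and large integers $k$, we obtain
\begin{equation*}
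s\sim s+kd\sim s+kd+h\sim s+h.
\end{equation*}
Letting $s\downarrow s_0$, we see that $\Lambda$ is invariant on $(s_0,\infty)\times W$ under translation by every positive element of $H$.

If $H$ is dense, then for measurable $E\subseteq W_a$ the locally finite measure $\Lambda(\,\cdot\times E)$ is a multiple of Lebesgue measure on $(s_0,\infty)$.
Thus $\Lambda=dt\otimes n$ there, where $n:=\Lambda((s_0,s_0+1]\times\cdot\,)$, and $V=\Poi(n)$.
The measure $n$ is admissible, since each block of $V$ is followed by others.
For an outer set $E$ that omits $\emptyset$, the variable $\Pi((s_0,s_0+1]\times E)$ is $\out(\X)$-measurable by \eqref{eqn:measurable}.
It is Poisson with mean $n(E)$, so $n(E)\in\{0,\infty\}$.
This gives (i).

Otherwise $H=h\Z$ for some $h>0$.
All classes are then countable, so each $\lambda_a$ is purely atomic and $\Pi$ has no Poisson component.
The words $U_j$ formed from the times $(s_0+(j-1)h,s_0+jh]$ are i.i.d.
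Each class meets such an interval at most once, so they are serial.
This gives (ii).

The $q$-Markov property comes from Lemma~\ref{lem:rigidity}.
Finally, if $a$ is shared by $U$ and $V$, then $\lambda_a$ is concentrated on the class of $s_0$.
In case (ii) this class is $\{s_0,s_0+h,\ldots\}$.
This proves the last assertion.
\end{proof}

\begin{remark}\label{rem:converse}
Every entry of this list occurs.
Fix any substochastic $q$, and let $UV$ be a word built as in Theorem~\ref{thm:ZOL} from $q$-Markov ingredients, subject to the rule about shared letters.
After an occurrence of $a$, and independently of the past, it continues with a $q$-chain from $a$ and then an independent word whose law depends only on $a$.
So it is a VMC.
This argument does not use the tail conditions on the ingredients.
\end{remark}

In two main cases, the representation can be recognized from a Green function.
Call a total preorder $\preceq$ on a set of letters \textit{$q$-adapted} if $q(a,b)>0$ only when $a$ and $b$ lie in the same class.
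Write $\prec$ for its strict part.

Suppose first that $\X$ is \textit{transient}, meaning that it almost surely has finite multiplicities.
For $a,b$ in its alphabet $C$, let $m(b)$ be the expected number of occurrences of $b$, and let $\Gamma(a,b)$ be their expected number after the first block under $\P_a$.
On $C\cap[N]$ we have
\begin{equation}\label{eqn:transient}
m=\nu_N(\Id-K_N)^{-1},\qquad\Gamma=(\Id-K_N)^{-1}-(\Id-q_N)^{-1}.
\end{equation}

\begin{theorem}\label{thm:transient}
A transient VMC has a trivial outer tail if and only if
\begin{enumerate}
\item[(i)] $\Gamma(a,b)=m(b)\one\{a\prec b\}$ for a $q$-adapted total preorder on $C$, and
\item[(ii)] the restriction of $\X$ to each class, which is then a $q$-Markov path, satisfies (a) and (b) of Proposition~\ref{prop:path}.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\out(\X)$ is trivial, then $V$ in Theorem~\ref{thm:ZOL} is empty, by transience.
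Ordering the letters by their constituents in $U$ gives (i) and (ii).

Conversely, (i) and (M) imply that each block lies in one class and that later blocks lie in strictly higher classes.
So the restriction to a class is a block or is empty, and it is $q$-Markov.
Concatenate independent copies of these restrictions in order.
By Remark~\ref{rem:converse}, the result is a transient VMC.
It has mean occupation $m$, and by (i) it has the same Green function $(\Id-q_N)^{-1}+\Gamma$ as $\X$ on each $C\cap[N]$.
By \eqref{eqn:transient} it has the law of $\X$, and by (ii) it is serial.
\end{proof}

Now let $\K$ be irreducible, and let $\X$ have law $\P_o$ for a letter $o$.
If some letter $a$ is recurrent for $q$, then under $\P_a$ the first block is the whole word.
By (M) the same holds under $\P_o$, so $\X$ is a classical recurrent chain and $\out(\X)$ is trivial.

We therefore assume that every letter is transient for $q$.
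Then each letter lies in infinitely many blocks.
The \textit{tour} consists of the blocks after the first, up to and including the earliest of them that contains $o$.
Let $\Gamma_o(a,b)$ be the $\P_a$-expected number of occurrences of $b$ in the tour.
Let $n_o$ be the mean measure of the blocks of the tour under $\P_o$.

To compute $\Gamma_o$, fix $N\ge o$ and recall that $G=(\Id-q_N)^{-1}$ on $[N]$.
Let $G^o$ be the inverse of the restriction of $\Id-K_N$ to $[N]\setminus\{o\}$, extended by zeros in row and column $o$.
Then $Z(c,b):=G^o(c,b)+G(o,b)$ is the $\P_c$-expected number of occurrences of $b$ up to the end of the earliest block containing $o$.
On $[N]$,
\begin{equation}\label{eqn:tour}
\Gamma_o=G(K_N-q_N)Z,\qquad Z(c,b)=G(c,b)+\Gamma_o(c,b)-\frac{G(c,o)}{G(o,o)}\Gamma_o(o,b).
\end{equation}
The first identity holds because $G(K_N-q_N)$ gives the law of the first letter from $[N]$ after the first block.
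For the second, count the first block and the tour, and then discard the tour on the event that the first block contains $o$.

In particular, $\Gamma_o$ is finite.
So $n_o$ is admissible, and it is $q$-Markov by the argument of Lemma~\ref{lem:rigidity}.
We have $n_o(W_o)=1$.
Also $n_o(W_b)>0$ for all $b$, since after its first block the word is a succession of identically distributed tours.

\begin{theorem}\label{thm:irreducible}
In this setting, $\out(\X)$ is trivial if and only if all bounded harmonic functions on the set of letters $q$-accessible from $o$ are constant, and one of the following holds.
\begin{enumerate}
\item[(i)] $\Gamma_o(a,b)=\Gamma_o(o,b)$ for all $a,b$, and $n_o$ satisfies \eqref{eqn:green}.
\item[(ii)] There are $\theta\in(0,1]$ and a $q$-adapted total preorder, with $o$ in its top class, such that
\begin{equation*}
\Gamma_o(a,b)=\big(1-\theta\,\one\{b\preceq a\prec o\}\big)\,\Gamma_o(o,b)\quad\text{for all }a,b.
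\end{equation*}
Moreover, for each class, the restriction of $\theta n_o$ to the paths in that class has mass at most one and, with the missing mass placed on $\emptyset$, satisfies (a) and (b) of Proposition~\ref{prop:path}.
\end{enumerate}
\end{theorem}

\begin{proof}
The probability that the $q$-chain is never killed is harmonic.
If it vanishes, so do all bounded harmonic functions, and if it is a positive constant, then $q$ is stochastic.
So, by Proposition~\ref{prop:path}, the condition on harmonic functions says exactly that a path $\gamma_0$ of law $\Q_o$ has a trivial outer tail.

Suppose that $\out(\X)$ is trivial, and use the notation of the proof of Theorem~\ref{thm:ZOL}.
The measure $\lambda_o$ has an atom at $0$ and is not concentrated there.
Hence $s_0=0$ and $U$ is the first block.
If $V=\Poi(n)$, then the tour has mean measure $n/n(W_o)$ under every $\P_a$, which gives (i).

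If $V=U_1U_2\cdots$, order the letters by their constituents in $U_1$.
Then $o$ is in the last constituent; let $\theta$ be the probability that it occurs there.
From the top class, the tour consists of a geometric number of periods with mean $1/\theta$.
By Wald's identity, the mean measure of the blocks of one period is $\theta n_o$.
From a letter $a\prec o$, the tour consists of the rest of the current period and then, with probability $1-\theta$, a fresh tour.
Thus
\begin{equation*}
\Gamma_o(a,b)=\theta\,\Gamma_o(o,b)\one\{a\prec b\}+(1-\theta)\Gamma_o(o,b),
\end{equation*}
which gives (ii).

For the converse, set $\X':=\gamma_0\Poi(n_o)$ in case (i).
In case (ii), set $\X':=\gamma_0U_1U_2\cdots$, with constituents having the stated laws and order.
By Remark~\ref{rem:converse}, $\X'$ is a VMC, and its VTM $\K'$ is irreducible.
Define its tour using constituents in place of blocks.
The computations just made show that its tour matrix is $\Gamma_o$, and the proof of \eqref{eqn:tour} applies to it without change.

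The matrix $Z$ is invertible on $[N]$, since subtracting row $o$ from the other rows leaves those of $G^o$, while $Z(o,o)>0$.
The second identity in \eqref{eqn:tour} determines $Z$ from $q$ and $\Gamma_o$, and the first then determines $K_N$.
Hence $\K'=\K$, so $\X'$ has the law of $\X$.
Theorem~\ref{thm:ZOL} now shows that $\out(\X)$ is trivial.
\end{proof}

\begin{corollary}\label{cor:network}
Let $q$ be the random walk on a transient, connected, locally finite network, with reversible measure $\pi$.
Let $\K$ be an irreducible VTM with $\lim_NK_N=q$, such that each $K_N$ is $\pi$-reversible on $[N]$.
Then the outer tail is trivial under $\P_o$ if and only if all bounded harmonic functions on the network are constant.
\end{corollary}

\begin{proof}
Necessity is part of Theorem~\ref{thm:irreducible}.
Conversely, $\Gamma_o(\cdot,b)$ is harmonic because $q$ is stochastic.
It is bounded by $\max_{c\in[N]}Z(c,b)$, for any fixed $N\ge\max\{o,b\}$.
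So it is constant, and the preceding proof shows that $\X$ has the law of $\gamma_0\Poi(n_o)$.

Put $e_N(a):=1-q_N(a,[N])$.
Then $(K_N-q_N)(a,b)$ is proportional to $e_N(a)\,n_o(S_N=b)$.
Since $K_N$ and $q_N$ are both reversible, $n_o(S_N=b)$ is proportional to the equilibrium measure $\pi(b)e_N(b)$.
The intensity of random interlacements is the $q$-Markov measure with exactly these entrance laws \cite[Theorem~2.1]{Teixeira}.
Comparing the masses of $W_o$ shows that the constant of proportionality does not depend on $N$, so $n_o$ is a multiple of that intensity.

By the construction in \cite{Teixeira}, conditionally on $W_a$ the two halves of the path at its first visit to $a$ are independent.
Read outwards, each has a law absolutely continuous with respect to $\Q_a$.
Outer sets are $\Q_a$-trivial by Proposition~\ref{prop:path}.
Applying this to one half and then to the other, we find that each outer set is null or conull in $W_a$.
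Since $n_o(W_a\cap W_b)>0$ for all $a,b$, it is null or conull in $W$.
So (i) of Theorem~\ref{thm:irreducible} holds if $n_o$ is infinite.
Otherwise (ii) holds, with one class and $\theta=1/n_o(W)$.
\end{proof}

\begin{example}
The vertices visited by the random walk reflected off of infinity \cite{GS} form an irreducible VMC.
Its hitting probabilities for $[N]$ are the energy-minimizing extensions $h_b$ of the indicators of the points $b\in[N]$.
For $a\ne b$, it follows that $-\pi(a)K_N(a,b)$ is the Dirichlet inner product of $h_a$ and $h_b$, which is symmetric.
By Corollary~\ref{cor:network}, the outer tail of this walk is trivial on $\Z^d$ for $d\ge3$, and non-trivial on regular trees of degree at least three.
\end{example}

\begin{example}
Place the letters at distinct points of a circle, go around it forever, and record each letter on each pass independently with probability $1/2$.
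Started from $o$, this VMC satisfies (ii) of Theorem~\ref{thm:irreducible}, with singleton classes and $\theta=1/2$.
Its outer tail is trivial, but the rows of $\Gamma_o$ differ, so it is not of Poisson type.
The clique satisfies (i).
It does not satisfy (ii), since its equal rows would force a single class, while $n_o$ is infinite.
So neither alternative can be omitted.
\end{example}

\end{document}
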